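# Optimal bounds in the Burr–Erdős–Spencer theorem for sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burr, Erdős and Spencer proved that for a $k$-vertex graph $H$ without isolated vertices, $r(nH)=(2k-\alpha(H))n+c(H)$ for all $n\ge n_0(H)$. Sulser and Trujić showed that $n_0(H)\le 2^{O(\Delta\log^2\Delta)}k$ when $H$ has maximum degree $\Delta$. We prove that the worst case is $2^{\Theta(\Delta)}k$, improving both the upper and the lower bound. We also show that $n_0(H)=O(k)$ for all graphs of bounded degeneracy, and that the worst case among graphs with at most $m$ edges is $2^{\Theta(\sqrt m)}$.

## 1. Introduction

The Ramsey number $r(H)$ is the least $N$ such that every red–blue colouring of the edges of $K_N$ contains a monochromatic $H$. Write $nH$ for $n$ disjoint copies of $H$. Burr, Erdős and Spencer [3] proved that if $H$ has $k$ vertices, none isolated, then there is a constant $c(H)$ such that
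$$r(nH)=(2k-\alpha(H))\,n+c(H)\tag{1}$$
for all large $n$. Let $n_0(H)$ be the least positive integer such that (1) holds for all $n\ge n_0(H)$.

**Previous results.** Burr [2] gave a triply exponential bound on $n_0(H)$, and Bucić and Sudakov [1] proved $n_0(H)\le 2^{O(k)}$. Sulser and Trujić [10] proved:

- $n_0(H)\le 2^{O(\Delta\log^2\Delta)}k$ if $H$ has maximum degree $\Delta$;
- $n_0(H)\le 2^{O(\Delta\log\Delta)}k$ if $H$ is also bipartite;
- $n_0(H)\le 2^{O(\sqrt m\log^2m)}$ if $H$ has $m$ edges.

They also gave graphs of maximum degree 4 with $n_0(H)=\Omega(k)$. They asked whether the logarithms can be removed, whether there is a similar result for degenerate graphs, and whether the dependence on $k$ is necessary for bipartite graphs.

To my knowledge these are the best known bounds on $n_0$; see also the recent account in [7]. For a single copy, Draganić and Sudakov [5] recently proved $r(H)\le 2^{O(\Delta)}k$. Chen and Lin [4], improving on Lee [9], proved $r(H)\le 2^{O(dq)}k$ for $d$-degenerate $q$-colourable $H$. Substituting these bounds into [10] does not improve its results, because the losses there come from passing to bi-dense subgraphs.

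**New results.** We answer all three questions.

**Theorem 1.** *There is an absolute constant $C$ such that the following hold for every $k$-vertex graph $H$ without isolated vertices.*

*(a) If $H$ has maximum degree at most $\Delta$, then $n_0(H)\le 2^{C\Delta}k$.*

*(b) If $H$ is $d$-degenerate and $q$-colourable, then $n_0(H)\le 2^{Cdq}k$.*

*(c) If $H$ has $m$ edges, then $n_0(H)\le 2^{C\sqrt m}$.*

For example, (b) gives $n_0(H)=O(k)$ for all planar graphs, where the results above give $2^{O(\sqrt k\log^2k)}$.

**Theorem 2.** *There is an absolute constant $\gamma>0$ such that the following hold.*

*(a) For all large $\Delta$ and all $k>\Delta$, some connected $k$-vertex graph $H$ of maximum degree at most $\Delta$ has $n_0(H)\ge 2^{\gamma\Delta}k$.*

*(b) For every $g\ge2$, some tree $H$ with $5g+2$ vertices and maximum degree at most 6 has $n_0(H)\ge\lfloor g/2\rfloor/3$.*

*(c) For all large $m$, some connected graph $H$ with at most $m$ edges has $n_0(H)\ge2^{\gamma\sqrt m}$.*

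Thus Theorem 1(a) and (c) are optimal up to the value of $C$, and the factor $k$ is necessary even for bounded-degree trees. I do not know whether the exponent $dq$ in Theorem 1(b) is optimal. It matches the best known exponent for $r(H)$ itself.

**Sources of ideas.** The plan of removing "ties" and comparing with a model colouring comes from [3, 2], and the use of absorption in it from [1]. Our absorber combines vertex switching, as in [10], with the paths-of-length-three argument from the Balog–Szemerédi–Gowers theorem (see [6]). Section 7 uses the key theorem of [5] and adapts arguments from [4, 9]. The main new step is Theorem 3, which turns an embedding theorem for graphs with many cliques into a bound on $n_0$ without losing a power of $k$.

## 2. A general theorem

An *ordered $j$-clique* is a sequence of $j$ distinct, pairwise adjacent vertices. The *density* of a family of tuples in a product of sets is its size divided by the size of the product.

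**Definition.** Let $t\ge5$ be an integer. A graph $H$ is *$t$-tame* if it is $t$-degenerate and the following holds for every subgraph $F\subseteq H$ with $|F|\ge1$ and every $0<\eta\le2^{-t}$: every graph on at least $\eta^{-100}|F|$ vertices whose ordered $t$-cliques have density at least $\eta^t$ contains $F$.

**Theorem 3.** *Let $H$ be a $t$-tame graph with $k$ vertices, none isolated, and let $\rho=2^{10^6t}$. Then $n_0(H)\le\rho^7k$. Moreover, if $H-I$ has an isolated vertex for some maximum independent set $I$, then $c(H)=-1$.*

The last assertion goes back to Burr [2]. We need it for Theorem 2.

**Proposition 4.** *(a) If $h\ge1$ and deleting at most $h$ vertices from $H$ leaves maximum degree at most $h$, then $H$ is $5h$-tame.*

*(b) If $H$ is $d$-degenerate and $q$-colourable, where $d\ge1$ and $q\ge2$, then $H$ is $16dq$-tame.*

Theorem 1(a) and (b) follow at once. For (c), take $h=\lceil\sqrt{2m}\rceil$. At most $h$ vertices have degree greater than $h$, and $k\le2m$.

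**Notation for Sections 3–6.** Fix $H,t,k,\rho$ as in Theorem 3 and any maximum independent set $I$. Put
$$\alpha=|I|,\qquad \tau=k-\alpha\ge1,\qquad s=k+\tau,\qquad T=\rho^2k,\qquad M=\rho^4k.$$
A *red packing* is a family of disjoint red copies of $H$. A vertex set is *red-free* if it contains no red $H$. An *$(A,B)$-copy* is a copy of $H$ with $H-I$ in $A$ and $I$ in $B$. All definitions and lemmas are also used with the colours exchanged.

A *model colouring* has three parts $X,Y,E$. The part $X$ is a red clique and $Y$ is a blue clique. All edges between $Y$ and $X\cup E$ are red, and all edges between $X$ and $E$ are blue. The colouring inside $E$ is arbitrary.

In a model colouring, a blue copy of $H$ avoiding $E$ lies in $Y$. A red copy avoiding $E$ has at least $\tau$ vertices in $X$. Taking $|X|=\tau n-1$, $|Y|=kn-1$ and $E=\varnothing$ gives the bound from [3]:
$$r(nH)\ge sn-1.\tag{2}$$

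## 3. Cliques and ties

We use four elementary facts.

**(F1)** For $j\ge2$, in any set of $N\ge4^j$ vertices, the ordered $j$-cliques of some colour have density at least $4^{-j^2}$. Indeed, $r(K_j)\le4^j$, so there are at least $\binom Nj/\binom{4^j}j\ge(N/4^j)^j$ unordered monochromatic $j$-cliques.

**(F2)** Suppose the ordered blue $2j$-cliques in $S$ have density at least $2^{-8j^2}$. Then the ordered blue $j$-cliques with at least $2^{-9j}|S|$ common blue neighbours in $S$ have density at least $2^{-8j^2-1}$. Indeed, the extensions of all other $j$-cliques have total density at most $2^{-9j^2}$.

**(F3)** If $\mathcal F\subseteq S^j$ has density $p$, and each member has a subsequence in $\mathcal F'\subseteq S^i$, then $\mathcal F'$ has density at least $2^{-j}p$.

**(F4)** If each of $8t$ vertices has at least $|R|/4$ blue neighbours in $R$, then some $t$ of them have at least $2^{-8t-3}|R|$ common blue neighbours in $R$. Indeed, at least $|R|/8$ vertices of $R$ are joined in blue to at least $t$ of them.

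We also use that a set of $x\ge2j$ vertices has at least $(x/2)^j$ sequences of $j$ distinct vertices.

**Lemma 5.** *Let $A,B$ be disjoint sets of size at least $\rho k$. Let $\mathcal F\subseteq A^t\times B^t$ be a family of tuples with distinct entries, of density at least $2^{-1100t^2}$. Then there are injections $\phi:V(H)\to A$ and $\psi:V(H)\to B$ such that, for every edge $uv$ of $H$, the vertices $\phi(u),\phi(v),\psi(u),\psi(v)$ occur together in a member of $\mathcal F$.*

*Proof.* Let $L=\rho k$. Independently choose uniformly random sequences of distinct vertices $x_1,\dots,x_L\in A$ and $y_1,\dots,y_L\in B$. Join distinct $i,j\in[L]$ if $x_i,x_j,y_i,y_j$ occur together in a member of $\mathcal F$.

Any $t$ distinct indices form a clique with probability at least $2^{-1100t^2}$. So for some outcome the ordered $t$-cliques have density at least $\eta^t$, where $\eta=2^{-1101t}$. Since $L\ge\eta^{-100}k$, this graph contains $H$, which gives $\phi$ and $\psi$. ∎

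As $H$ has no isolated vertices, $\phi$ and $\psi$ use only vertices occurring in members of $\mathcal F$. If each member consists of a blue clique in $A$ and $t$ of its common blue neighbours, then $\phi(H-I)\cup\psi(I)$ is a blue $(A,B)$-copy.

Call $S$ *blue-rich* if $|S|\ge\rho k$ and its ordered blue $2t$-cliques have density at least $2^{-8t^2}$. Its ordered blue $t$-cliques then have at least this density, so $S$ contains a blue $H$ by tameness.

By (F1), every set of at least $\rho k$ vertices is red-rich or blue-rich. Hence a red-free set has no red-rich subset, and all its subsets of size at least $\rho k$ are blue-rich. In particular, a maximal blue packing of a red-free set leaves fewer than $T$ vertices uncovered. Similarly, (F1) and tameness give
$$r(H-I)\le\rho\tau.\tag{3}$$

A *tie* is a set of exactly $s$ vertices containing both a red and a blue $H$. For disjoint sets $R,B$ we distinguish two kinds of *standard tie*:

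- *red type*: the union of a blue copy $\psi(H)\subseteq B$ and a red $(R,B)$-copy whose part in $B$ is $\psi(I)$;
- *blue type*: the union of a red copy $\phi(H)\subseteq R$ and a blue $(B,R)$-copy whose part in $R$ is $\phi(I)$.

**Lemma 6.** *Let $R,B$ be disjoint. If $B$ is blue-rich, $|R|\ge T$, and $R$ has no blue-rich subset, then there is a standard tie in $R\cup B$. In particular, this holds if $R$ is blue-free, $B$ is red-free and $|R|,|B|\ge T$.*

*Proof.* Consider an ordered blue $2t$-clique in $B$. Each vertex of $R$ is joined to some $t$ of its entries in a single colour. So some $t$ entries have at least $2^{-2t-1}|R|\ge\rho k$ common neighbours in $R$ in one colour. These neighbours form a red-rich set.

One colour $c$ arises for at least half of the $2t$-cliques. Let $\mathcal F\subseteq R^t\times B^t$ consist of the pairs of a red clique and a blue clique that are completely joined in colour $c$. By (F3), its density is at least
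$$2^{-8t^2-1}\cdot2^{-2t}\cdot2^{-(2t+1)t}\cdot2^{-8t^2}\ge2^{-20t^2}.$$
Apply Lemma 5. If $c$ is red, then $\phi(H-I)\cup\psi(H)$ is a tie of red type. Otherwise $\phi(H)\cup\psi(H-I)$ is a tie of blue type. ∎

**Corollary 7.** *(a) If $E$ contains no tie, then for some colour $c$, every $2T$-subset of $E$ has a $c$-rich subset. Hence $E$ has a packing of colour $c$ leaving fewer than $2T$ vertices uncovered.*

*(b) Every colouring of $K_N$ has a monochromatic packing of size at least $(N-2T)/s$.*

*Proof.* If (a) fails, then $E$ has disjoint $T$-sets $R,B$, where $R$ has no blue-rich subset and $B$ has no red-rich subset. Lemma 6 then gives a tie. For (b), remove a maximal family of disjoint ties, apply (a) to the rest, and take one copy of colour $c$ from each tie. ∎

## 4. Absorption

**Lemma 8.** *Let $F\subseteq H$ have $f\ge1$ vertices, and let $S$ be red-free with $|S|\ge\rho fM$. There are sets $U\subseteq Y\subseteq S$ with $|Y|=fM$ and $|U|=fM/2$ such that, for every $D\subseteq U$, the set $Y\setminus D$ contains $\lfloor|Y\setminus D|/f\rfloor$ disjoint blue copies of $F$.*

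We call $U$ the *reservoir* of $Y$.

*Proof.* The case $f=1$ is trivial. Assume $f\ge2$ and $|S|=\rho fM$. Put $P=M/2$ and $\varepsilon=2^{-9t-2}$. Choose $v\in V(F)$ of degree at most $t$ in $F$. A *port* is a blue copy of $F-v$. A vertex outside a port *fits* it if it is joined in blue to the image of every vertex of $N_F(v)$.

*Finding ports.* Let $S'\subseteq S$ have size at least $|S|/2$. By (F2), it contains a blue $t$-clique with at least $2\varepsilon|S|$ common blue neighbours in $S'$. These neighbours contain a blue $F$. Map $N_F(v)$ into the clique and the rest of $F-v$ as in this copy. This gives a port, and all the remaining common neighbours fit it.

Repeating this gives $P$ disjoint ports, which use at most $fP\le\varepsilon|S|$ vertices. Let $V$ be the rest of $S$. For each port $p$, the set $\Gamma(p)$ of vertices of $V$ fitting $p$ has size at least $\varepsilon|V|$.

*Linking ports.* Call an ordered pair $(p,p')$ *bad* if $|\Gamma(p)\cap\Gamma(p')|<\varepsilon^3|V|/16$. Let $\mathcal S$ be the set of ports fitted by a uniformly random vertex of $V$, and let $\beta$ count the bad pairs in $\mathcal S$. Then
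$$\mathbb E\big[|\mathcal S|^2-8\beta/\varepsilon\big]\ge\varepsilon^2P^2/2.$$
So we may fix $\mathcal S$ with $|\mathcal S|\ge\varepsilon P/2$ and $\beta\le\varepsilon|\mathcal S|^2/8$.

Let $\mathcal P'$ consist of the ports of $\mathcal S$ with at most $\varepsilon|\mathcal S|/4$ bad partners in $\mathcal S$. Let $U_0\subseteq V$ consist of the vertices fitting at least $\varepsilon|\mathcal S|/2$ ports of $\mathcal S$. Then
$$|\mathcal P'|\ge\varepsilon P/4\ge2T,\qquad |U_0|\ge\varepsilon|V|/2\ge fM.$$
For each $w\in U_0$ and $p'\in\mathcal P'$, there are at least $\varepsilon^2P/8$ ports $p$ such that $w$ fits $p$ and $(p,p')$ is not bad.

Go through all ports in turn, choosing an *occupant* $z_p$ uniformly among the unused vertices of $\Gamma(p)$. If $(p,p')$ is not bad, then $z_p$ fits $p'$ with conditional probability at least $\varepsilon^3/32$, since $P\le\varepsilon^3|V|/32$. For $w\in U_0$ and $p'\in\mathcal P'$, consider the statement

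$(*)$ there are at least $2T$ ports $p$ such that $w$ fits $p$ and $z_p$ fits $p'$.

The number of such ports stochastically dominates a binomial variable with mean at least $\varepsilon^5P/256\ge4T$. By Chernoff's bound, $(*)$ fails with probability at most $e^{-\varepsilon^5P/2048}\le e^{-\sqrt P}$. There are at most $P|S|\le P^3$ pairs $(w,p')$, so we may fix occupants for which $(*)$ always holds.

*Absorbing.* Let $A$ be the union of all ports and occupants, so $|A|=fM/2$. Choose $U\subseteq U_0\setminus A$ of size $fM/2$, and put $Y=A\cup U$.

Given $D\subseteq U$, greedily remove blue copies of $F$ from $U\setminus D$. After discarding fewer than $f$ vertices, we are left with $w_1,\dots,w_j$, where $j<T$ and $f\mid j$. The occupants of $\mathcal P'$ contain $j/f$ disjoint blue copies of $F$, say on $z_{p'_1},\dots,z_{p'_j}$.

By $(*)$ we can greedily choose distinct ports $p_1,\dots,p_j\notin\{p'_1,\dots,p'_j\}$ such that $w_i$ fits $p_i$ and $z_{p_i}$ fits $p'_i$. Complete $p_i$ with $w_i$, complete $p'_i$ with $z_{p_i}$, and complete every other port with its own occupant. Together with the $j/f$ copies above, this covers $A\cup\{w_1,\dots,w_j\}$ exactly. ∎

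## 5. Colourings with no monochromatic $nH$

In this section $n\ge\rho^7k$, and $K$ is a coloured complete graph on $N\ge sn-2$ vertices with no monochromatic $nH$. We record two properties.

**(K1)** Every monochromatic packing leaves at least $N-k(n-1)\ge\tau n$ vertices uncovered.

**(K2)** If $S$ has both a red and a blue packing of size $j$, then $sj-|S|\le2T$.

For (K2), apply Corollary 7(b) to $K-S$. This gives $j+(N-|S|-2T)/s\le n-1$.

By (K1), there is a red-free set of size at least $\tau n$. When $\tau$ is much smaller than $k$, as can happen for degenerate graphs, we need a larger set.

**Lemma 9.** *$K$ has a red-free or blue-free set of at least $kn/\rho$ vertices.*

*Proof.* Suppose not. Then $\tau<k/\rho$ by (K1). We shall construct a set violating (K2).

*Step 1: a set with many popular cliques.* Let $\varepsilon=2^{-99t}$. Call a blue clique *popular* if it has at least $\varepsilon N$ common blue neighbours in $K$. Subcliques of popular cliques are popular.

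By (F1) and (F2), after possibly exchanging the colours, the popular ordered $11t$-cliques have density at least $2^{-968t^2-1}$. By averaging, there is a set $B$ of size $b=\lfloor\tau n/2\rfloor$ in which they form a family $\mathcal Q_0$ of density at least $2^{-971t^2}$.

*Step 2: a blue-free set $R$.* Take a maximal blue packing of $K-B$. Its uncovered set $R_0$ is blue-free, so $|R_0|<kn/\rho$. Add a maximal family of disjoint blue $(B,R_0)$-copies. They use a set $Z_0\subseteq B$ with $|Z_0|\le\tau|R_0|/\alpha\le4b/\rho$. Let $R$ be the part of $R_0$ that is still uncovered. By (K1), $|R|\ge\tau n-b\ge b$.

Let $B'$ consist of the vertices of $B\setminus Z_0$ with at least $|R|/2$ red neighbours in $R$. Put $B''=B\setminus(Z_0\cup B')$. The tuples in $B^{11t}$ with at least $t$ entries in $Z_0$ have density at most $2^{11t}(4/\rho)^t$. So at least half of the members of $\mathcal Q_0$ have at least $8t$ entries in $B''$ or at least $2t$ entries in $B'$.

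Suppose at least a quarter have $8t$ entries in $B''$. Consider the tuples consisting of a blue $t$-clique in $B''$ and $t$ distinct common blue neighbours in $R$. By (F4) and (F3), they have density at least $2^{-983t^2}$ in $B^t\times R^t$. Lemma 5 gives a blue $(B'',R)$-copy, contradicting maximality.

Hence, by (F3), the popular ordered $2t$-cliques in $B'$ form a family $\mathcal Q$ of density at least $2^{-974t^2}$ in $B^{2t}$.

*Step 3: two covering properties.* Let $V_1$ consist of the vertices outside $B\cup R$ that are completely joined in blue to at least $\varepsilon|\mathcal Q|/2$ members of $\mathcal Q$. By popularity,
$$|V_1|\ge\varepsilon N/2-2kn/\rho\ge2kn/\rho.$$
We claim the following.

(i) If $W\subseteq V_1$ has size at least $T$, and $Z\subseteq B$ has size at most $b/\rho$, then there is a blue $(B'\setminus Z,W)$-copy.

(ii) If $Z\subseteq B'$ has size at least $T$, and $R'\subseteq R$ has size at least $3|R|/4$, then there is a red $(R',Z)$-copy.

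For (i), at least $\varepsilon|\mathcal Q|/4$ members of $\mathcal Q$ have at least $\varepsilon|W|/4$ common blue neighbours in $W$. The tuples in $B^{2t}$ with at least $t$ entries in $Z$ have density at most $2^{2t}\rho^{-t}$. So at least half of these members have $t$ entries outside $Z$. By (F3), the blue $t$-cliques in $B'\setminus Z$, followed by $t$ distinct common blue neighbours in $W$, have density at least
$$2^{-974t^2}\cdot(\varepsilon/8)\cdot2^{-2t}\cdot(\varepsilon/8)^t\ge2^{-1100t^2}$$
in $B^t\times W^t$. Apply Lemma 5.

For (ii), by (F4), any $8t$ distinct vertices of $Z$ include $t$ with at least $2^{-8t-3}|R'|\ge\rho k$ common red neighbours in $R'$. These neighbours form a red-rich set, since $R$ is blue-free. By (F3), the red $t$-cliques in $R'$, followed by $t$ distinct common red neighbours in $Z$, have density at least $2^{-20t^2}$ in $(R')^t\times Z^t$. Again apply Lemma 5.

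*Step 4: the contradiction.* Let $L=\lceil10T/\tau\rceil$. Since $kL\le kn/\rho$, our assumption lets us greedily find $L$ disjoint red copies of $H$ in $V_1$. Let $W$ be their vertex set.

Use (i) repeatedly to cover all but at most $T$ vertices of $W$ by disjoint blue $(B',W)$-copies. The set $Z$ of vertices used in $B'$ always satisfies
$$|Z|\le\tau kL/\alpha\le22T\le b/\rho.$$
Then use (ii) repeatedly to cover all but at most $T$ vertices of $Z$ by disjoint red $(R,Z)$-copies. The set $Z'$ of vertices used in $R$ always satisfies $|Z'|\le\tau|Z|/\alpha\le T\le|R|/4$.

In each colour, $S=W\cup Z\cup Z'$ has a packing missing at most $2T$ vertices. So both colours have packings of some size $j\ge(|S|-2T)/k$. Then
$$sj-|S|\ge\tau|S|/k-4T\ge\tau L-4T\ge6T,$$
contradicting (K2). ∎

**Lemma 10.** *After possibly exchanging the colours, $K$ has disjoint sets $X_0,Y_0$ such that:*

- *$X_0$ is blue-free and $|X_0|\ge\rho\tau M$;*
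- *$Y_0$ is red-free and $|Y_0|\ge\rho kM$;*
- *every vertex of $X_0$ has fewer than $T$ blue neighbours in $Y_0$.*

*Proof.* Put $L=2\rho M$. By Lemma 9 and symmetry, there is a red-free set $B$ with $|B|\ge kn/\rho$. Let $R$ be the uncovered set of a maximal blue packing of $K-B$.

Remove standard ties from $R\cup B$ one at a time. Suppose $i<2L$ have been removed, leaving $R_i$ and $B_i$. Then $|B_i|\ge kn/\rho-2kL\ge T$. Combine the blue packing of $K-B$, one blue copy from each tie, and a maximal blue packing of $B_i$. This misses at most $|R_i|+\tau i+T$ vertices, so (K1) gives $|R_i|\ge T$. Thus Lemma 6 provides another tie.

We obtain $2L$ disjoint standard ties. After possibly exchanging the colours, and the roles of $R$ and $B$, some $L$ of them have red type. Their union consists of a blue-free set $X_1$ of size $\tau L$ and a red-free set $Y_1$ of size $kL$.

The $L$ red copies miss $\tau L$ vertices of $Y_1$. Delete $3T$ of those vertices to obtain $Y_2$. By (K2), $X_1\cup Y_2$ has no blue packing of size $L$.

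Take a maximal family of disjoint blue copies of $H$, each with one vertex in $X_1$ and the rest in $Y_2$. It has fewer than $4T$ members. Otherwise, adding a maximal blue packing of the rest of $Y_2$ would cover at least $4T+|Y_2|-T=kL$ vertices.

Delete these copies from $X_1,Y_2$ to obtain $X_0,Y_0$. Then $|X_0|\ge\tau L-4T\ge\rho\tau M$ and $|Y_0|\ge kL-3T-4kT\ge\rho kM$. If some $x\in X_0$ had $T$ blue neighbours in $Y_0$, they would contain a blue $H$. Replacing one of its vertices by $x$ would contradict maximality. ∎

## 6. Proof of Theorem 3

For the bound on $n_0(H)$, it suffices to show that
$$r((n+1)H)=r(nH)+s\qquad\text{for every }n\ge\rho^7k.$$

**Upper bound.** Consider a colouring on $r(nH)+s\ge s(n+1)-1$ vertices. If it has a tie, find a monochromatic $nH$ outside the tie and add a copy from the tie. Otherwise Corollary 7(a) gives a monochromatic packing of size at least $(s(n+1)-1-2T)/k\ge n+1$.

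**Lower bound.** Let $K$ be a colouring on $N=r(nH)-1$ vertices with no monochromatic $nH$. By (2), Section 5 applies. We construct a model colouring on $N+s$ vertices with no monochromatic $(n+1)H$.

Take $X_0,Y_0$ from Lemma 10. Apply Lemma 8 to $Y_0$ with $F=H$, and, with the colours exchanged, to $X_0$ with $F=H-I$. This gives sets $X,Y$ of sizes $\tau M,kM$, with reservoirs $U_X,U_Y$ of half these sizes.

Whenever $X',Y'$ are obtained from $X,Y$ by deleting reservoir vertices, the following hold.

**(C1)** If $|Y'|\ge kj$, then $Y'$ has a blue packing of size $j$.

**(C2)** If $j\ge5T$, $|X'|\ge\tau j$ and $|Y'|\ge kj-4T$, then $X'\cup Y'$ has a red packing of size $j$.

Property (C1) is Lemma 8. For (C2), take $j$ disjoint red copies of $H-I$ in $X'$. Each is completely joined in red to all but at most $\tau T$ vertices of $Y'$. Since $|Y'|\ge\alpha j+\tau T$, we can extend them greedily.

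### Step 1: a small exceptional set

Remove a maximal family of disjoint ties from $K-(X\cup Y)$, leaving $E_0$. Let $c$ be the colour given by Corollary 7(a) for $E_0$.

Choose a set $D$ of $4T$ vertices, in $U_X$ if $c$ is blue and in $U_Y$ if $c$ is red. Then $D$ has no $c$-rich subset. By (C1) or (C2), $(X\cup Y)\setminus D$ has a packing of colour $c$ and size $M$.

Remove a maximal family of disjoint ties from $E_0\cup D$, leaving $E_1\subseteq E_0$ and $D_1\subseteq D$. Let $\nu$ be the total number of ties removed so far, and put $u=n-\nu-M$. Counting copies of colour $c$ gives
$$u\ge1,\qquad |E_1|\le k(u-1)+2T.$$
Counting vertices gives
$$sn-2\le s\nu+sM-4T+|D_1|+|E_1|.$$
Hence $|D_1|\ge2T+\tau u+k-2\ge T$. If $|E_1|\ge2T$, then $E_1$ has a $c$-rich subset, and Lemma 6 gives another tie in $E_1\cup D_1$. Therefore $|E_1|<2T$.

### Step 2: removing ties that meet the exceptional set

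From now on, $X',Y',U'_X,U'_Y,E$ denote the parts of $X,Y,U_X,U_Y,E_1$ outside the removed ties. Let $\nu$ be the current number of removed ties, and put $g=n-\nu$.

While $E\cup U'_X\cup U'_Y$ contains a tie meeting $E$, remove one. Initially $g>M$, and there are fewer than $2T$ steps, so $g\ge M-2T$ throughout. We claim that at all times
$$\tau g-2T\le|X'|<\tau g,\qquad kg-2T\le|Y'|<kg.\tag{4}$$

The upper bounds imply the lower bounds, because $|X'|+|Y'|+|E|\ge sg-2$ and $|E|<2T$. The bound $|Y'|<kg$ always holds by (C1), since $K$ has no blue $nH$.

Initially $|X'|\le\tau M<\tau g$. After a step, (4) for the previous state gives
$$|Y'|\ge k(g+1)-2T-s\ge kg-4T.$$
So $|X'|\ge\tau g$ would give a red $nH$ by (C2). This proves (4).

In particular, at most $4\tau T$ vertices are removed from $X$, and at most $4kT$ from $Y$. When the process stops,
$$|U'_X|\ge\tau M/4,\qquad |U'_Y|\ge kM/4.$$

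### Step 3: the structure of $E$

*Every $e\in E$ has fewer than $T$ blue neighbours in $U'_Y$, and fewer than $T$ red neighbours in $U'_X$.*

Suppose $B\subseteq U'_Y$ consists of $T$ blue neighbours of $e$. Choose a set $R\subseteq U'_X$ of $T$ vertices joined to $e$ in a single colour. Lemma 6 gives a standard tie in $R\cup B$.

If the tie has red type, or if $e$ is joined to $R$ in blue, then $e$ can replace a vertex lying only in the blue copy. Otherwise the red copy lies in $R$ and $e$ is joined to $R$ in red, so $e$ can replace a vertex lying only in the red copy. Either way we get a tie meeting $E$, a contradiction. The other assertion follows by the same argument with the colours exchanged.

Next, $E$ contains no monochromatic $H-I$. A red copy would have at least $T$ common red neighbours in $U'_Y$, and a blue $H$ among them would complete a tie. A blue copy would likewise give a tie with $U'_X$. So $|E|<\rho\tau$ by (3).

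Let $X^\circ\subseteq U'_X$ consist of the vertices joined in blue to all of $E$. Let $Y^\circ\subseteq U'_Y$ consist of those joined in red to all of $E$. Since $|E|T\le\tau M/\rho$,
$$|X^\circ|\ge\tau M/8,\qquad |Y^\circ|\ge kM/8.$$

### Step 4: the larger colouring

Let $K^*$ be the model colouring with parts $X^*,Y^*,E$, where $E$ is coloured as in $K$ and
$$|X^*|=|X'|+\tau(\nu+1),\qquad |Y^*|=|Y'|+k(\nu+1).$$
It has $N+s$ vertices. Suppose it contains a monochromatic $(n+1)H$. Let $p\le|E|$ of the copies meet $E$, and let these use $a$ vertices of $X^*$ and $b$ vertices of $Y^*$. Then $a,b\le kp\le\tau T$.

We transfer these $p$ copies to $K$ one at a time. Given such a copy $\theta:V(H)\to V(K^*)$, find a red copy $\phi(H)$ among the unused vertices of $X^\circ$. At least $kM/8-\tau T-kT\ge T$ unused vertices of $Y^\circ$ are completely joined to it in red. Find a blue copy $\psi(H)$ among them. Define
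$$\theta'(v)=\begin{cases}\theta(v)&\text{if }\theta(v)\in E,\\ \phi(v)&\text{if }\theta(v)\in X^*,\\ \psi(v)&\text{if }\theta(v)\in Y^*.\end{cases}$$
Every edge of $H$ has the same colour under $\theta'$ as under $\theta$. Mark only the image of $\theta'$ as used. In total we use $a$ reservoir vertices of $X'$ and $b$ reservoir vertices of $Y'$.

Put $j=g-p\ge M-4T\ge5T$. The other $n+1-p=\nu+1+j$ copies in $K^*$ avoid $E$.

- If they are blue, they lie in $Y^*$. So $|Y'|-b\ge kj$, and (C1) applies.
- If they are red, each has at least $\tau$ vertices in $X^*$. So $|X'|-a\ge\tau j$. Also $|Y'|-b\ge kj-2T$ by (4), and (C2) applies.

In either case, the unused part of $X'\cup Y'$ contains $j$ disjoint copies in the relevant colour. Adding the $p$ transferred copies and one copy from each of the $\nu$ ties gives a monochromatic $nH$ in $K$. This contradiction proves $r((n+1)H)\ge r(nH)+s$.

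**The value of $c(H)$.** Suppose $H-I$ has an isolated vertex and $e\in E$. Take a red $H-I$ in $X^\circ$ and replace the image of that vertex by $e$. The resulting copy has at least $T$ common red neighbours in $Y^\circ$. A blue $H$ among them completes a tie meeting $E$, which is impossible.

Hence $E=\varnothing$, and (4) gives $N\le sn-2$. Together with (2), this yields $c(H)=-1$. ∎

## 7. Proof of Proposition 4

Both hypotheses pass to subgraphs and imply $t$-degeneracy for the stated $t$. So let $F$ satisfy the relevant hypothesis, with $f=|F|\ge1$. Let $\eta\le2^{-t}$, and let $G$ be a graph on $N\ge\eta^{-100}f$ vertices whose ordered $t$-cliques have density at least $\eta^t$. We must find $F$ in $G$.

### Part (a)

We use the following result.

**Theorem** (Draganić and Sudakov [5, Theorem 1.6]). *Let $f,h\ge1$ be integers. An $N$-vertex graph with at least $2f^{2h}N^{2h}$ cliques of order $4h$ contains every graph on at most $f$ vertices with maximum degree at most $h$.*

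Here $t=5h$. By averaging, the common neighbourhood of some $h$-clique contains at least
$$\eta^{5h}N^{4h}/(4h)!\ge\eta^{9h}N^{4h}\ge2f^{2h}N^{2h}$$
cliques of order $4h$. As in [5], place the deleted vertices of $F$ on the $h$-clique, and embed the rest in its common neighbourhood. ∎

### Part (b)

The host sets below are those of Chen and Lin [4], and the embedding is a version of Lee's random greedy algorithm [9]. We give the full proof because we need a statement about clique densities rather than colourings.

Put $D=4d$, $b=2D$ and $\Lambda=\eta^{-3}$, so that $t=2qb$.

*Host sets.* Let $p_j$ be the density of ordered $j$-cliques in $G$. Since $p_{2qb}/p_{qb}\ge\eta^{2qb}$, some $j\in\{(q+1)b,(q+2)b,\dots,2qb\}$ satisfies $p_{j-b}\le\eta^{-2b}p_j$.

Choose a uniformly random ordered $j$-clique $S$, and let $S_1,\dots,S_q$ be its first $q$ blocks of length $b$. Let $A_i$ be the common neighbourhood of $S\setminus S_i$, and put $A_{-i}=\bigcup_{i'\ne i}A_{i'}$.

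For a tuple $Q$ of vertices of $A_{-i}$, let $\Gamma_i(Q)$ be its common neighbourhood in $A_i$. This set contains $S_i$. Put $w_i(Q)=N/|\Gamma_i(Q)|$.

Once $S\setminus S_i$ and $Q$ are fixed, $\Gamma_i(Q)$ is determined. At most $|\Gamma_i(Q)|^b$ choices of $S_i$ then put $Q$ inside $A_{-i}$. Hence, for $0\le\ell\le D$,
$$\mathbb E\sum_{Q\in A_{-i}^\ell}w_i(Q)^b\le\frac{p_{j-b}N^{j-b}\cdot N^\ell\cdot N^b}{p_jN^j}\le\eta^{-2b}N^\ell.$$
As $q(D+1)\le\eta^{-b}$, we can fix $S$ such that
$$\sum_{Q\in A_{-i}^\ell}w_i(Q)^{2D}\le\Lambda^{2D}N^\ell\qquad(i\in[q],\ 0\le\ell\le D).\tag{5}$$
In particular, $|\Gamma_i(Q)|\ge\sqrt N/\Lambda$ for all these tuples.

*Partitioning $F$.* Let $U_0=V(F)$, and let $U_{h+1}$ consist of the vertices of degree greater than $D$ in $F[U_h]$. By degeneracy, $|U_h|\le2^{-h}f$.

Split each layer $U_h\setminus U_{h+1}$ according to a fixed proper $q$-colouring. Order the nonempty parts so that higher layers come first. Each part is independent, and each vertex has at most $D$ neighbours in earlier parts.

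For a part $P$ in layer $h$, put $\pi_P=2^{-h/4}/(7q)$. Then
$$\sum_P\pi_P\le1,\qquad\sum_P\frac{|P|}{\pi_P}\le18qf,\qquad\pi_P\ge\frac{N^{-1/4}}{7q}.$$

*The algorithm.* Form disjoint sets $V_P$ by assigning each vertex of $G$ independently, to $V_P$ with probability $\pi_P$. Stop unless
$$|\Gamma_i(Q)\cap V_P|\ge\pi_P|\Gamma_i(Q)|/2$$
for every part $P$, of colour $i$ say, and every tuple $Q$ from $A_{-i}$ of length at most $D$. Each left-hand side has mean at least $N^{1/4}/(7q\Lambda)\ge N^{1/5}$. By Chernoff's bound, we stop here with probability at most $N^{D+2}e^{-N^{1/5}/8}<1/2$, using $N\ge2^{100t}$.

Now process the parts in order. On reaching a part $P$ of colour $i$, let $Q_x$ list the images of the earlier neighbours of $x\in P$, and set $w(x)=w_i(Q_x)$. Stop if $\sum_{x\in P}w(x)>\pi_PN/4$.

Otherwise embed the vertices of $P$ in nonincreasing order of $w$. Map $x$ to a uniformly random unused vertex $\psi(x)\in\Gamma_i(Q_x)\cap V_P$. If $x$ is the $a$th vertex in this order, then $a\le\pi_PN/(4w(x))$. It therefore has at least $\pi_PN/(4w(x))$ available images.

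If the algorithm never stops early, it embeds $F$. Set $w(x)=0$ if the part containing $x$ is not reached.

*Analysis.* We prove by induction along the parts that
$$\mathbb E\,w(x)^D\le(4\Lambda^2)^D.\tag{6}$$
Let $y_1,\dots,y_\ell$ be the earlier neighbours of $x$, lying in parts $P_1,\dots,P_\ell$, not necessarily distinct. Put $\Pi=\prod_a4w(y_a)$. Fix distinct $z_1,\dots,z_\ell\in V(G)$.

Condition on the sets $V_P$. Consider the product, over those $y_a$ embedded so far, of
$$\mathbf 1[\psi(y_a)=z_a]\cdot\frac{\pi_{P_a}N}{4w(y_a)}.$$
Each new factor has conditional expectation at most 1, so the final product has expectation at most 1. Moreover, the event that $\psi(y_a)=z_a$ for all $a$ requires $z_a\in V_{P_a}$ for all $a$, which has probability $\prod_a\pi_{P_a}$. Removing the conditioning gives
$$\mathbb E\left[\frac{\mathbf 1[\psi(y_a)=z_a\text{ for all }a]}{\Pi}\right]\le N^{-\ell}.$$
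Here and below, a quotient with zero numerator is read as zero.

Multiply by $w_i(z_1,\dots,z_\ell)^{2D}$, where $i$ is the colour of $x$, and sum over tuples of distinct vertices of $A_{-i}$. By (5), $\mathbb E[w(x)^{2D}/\Pi]\le\Lambda^{2D}$. By Hölder's inequality and induction, $\mathbb E\,\Pi\le(16\Lambda^2)^D$. The Cauchy–Schwarz inequality now gives (6).

Thus $\mathbb E\,w(x)\le4\Lambda^2$. By Markov's inequality, the probability of stopping at some part is at most
$$\sum_P\frac{16\Lambda^2|P|}{\pi_PN}\le\frac{288q\Lambda^2f}{N}<\frac12.$$
The algorithm therefore succeeds with positive probability. ∎

## 8. Proof of Theorem 2

For a graph $F$, write $\tau(F)=|F|-\alpha(F)$ and $s(F)=|F|+\tau(F)$. The idea is that adding two vertices changes the slope in (1) by only 3, but makes the constant term $-1$.

**Lemma 11.** *Let $F$ be connected, and let $u$ be a vertex outside some maximum independent set of $F$. Form $H$ by adding new vertices $v,w$ and edges $uv,vw$. If $r(nF)\ge s(F)n+L-1$ for all $n\ge1$, then $n_0(H)\ge L/3$.*

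*Proof.* Let $J$ be a maximum independent set of $F$ avoiding $u$. Then $I=J\cup\{v\}$ is a maximum independent set of $H$, and $w$ is isolated in $H-I$. So $s(H)=s(F)+3$. Every graph is $t$-tame for some $t$ by Proposition 4, so $c(H)=-1$ by Theorem 3. At $n=n_0(H)$ we obtain
$$(s(F)+3)n-1=r(nH)\ge r(nF)\ge s(F)n+L-1.$$
Hence $n\ge L/3$. ∎

**Parts (a) and (c).** Let $G$ be a connected graph on $g\ge2$ vertices, and let $k\in\{2g+2,2g+3\}$. Form $F$ by replacing each vertex of $G$ with a clique of order 2, except for one clique of order 3 if $k$ is odd. Replace each edge with a complete bipartite graph.

For every independent set $J$ of $F$, each of these cliques keeps a vertex in $F-J$. Hence $F-J$ is connected and contains $G$.

Take the model colouring with
$$|X|=\tau(F)n-1,\qquad|Y|=|F|n-1,\qquad|E|=r(G)-1,$$
where $E$ contains no monochromatic $G$.

A red copy of $F$ meets $Y$ in an independent set. The rest is connected and contains $G$, so it lies in $X$. Thus the copy has at least $\tau(F)$ vertices in $X$.

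A blue copy of $F$ lies in $Y$ or in $X\cup E$. In the second case it meets $X$ in an independent set, giving a blue $G$ in $E$. So every blue copy lies in $Y$.

There is therefore no monochromatic $nF$, and $r(nF)\ge s(F)n+r(G)-2$. Lemma 11 gives a connected $k$-vertex graph $H$ with
$$\Delta(H)\le2\Delta(G)+3,\qquad n_0(H)\ge\frac{r(G)-1}{3}.\tag{7}$$

Graham, Rödl and Ruciński [8] proved that there is $\gamma_0>0$ such that, for all $\Delta'\ge2$ and $g\ge\Delta'+1$, some $g$-vertex graph of maximum degree at most $\Delta'$ has Ramsey number at least $2^{\gamma_0\Delta'}g$. Take $\Delta'=\lfloor(\Delta-7)/2\rfloor$ and $g=\lfloor k/2\rfloor-1$. Add a Hamilton path to this graph to obtain a connected $G$. Then (7) proves (a).

For (c), take $G=K_g$ with $g=\lfloor\sqrt{m/2}\rfloor$, and $k=2g+2$. Then $H$ has $\binom{2g}{2}+2\le m$ edges. Apply (7) and Erdős's bound $r(K_g)\ge2^{g/2}$.

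**Part (b).** Let $F$ consist of a path on $g$ vertices, called the spine, with four leaves attached to each spine vertex. Then $|F|=5g$ and $\tau(F)=g$, and the leaves form a maximum independent set.

Take the model colouring in which $E$ is a blue clique and
$$|X|=gn-\lceil g/2\rceil,\qquad|Y|=5gn-1,\qquad|E|=g-1.$$
A blue $F$ in $X\cup E$ would have a vertex cover inside $E$, which is too small. So every blue $F$ lies in $Y$, and there is no blue $nF$.

Give the vertices of $X,E,Y$ weights $1,\frac12,0$ respectively. Suppose a red copy of $F$ has $y$ spine vertices in $Y$ and $e$ spine vertices in $E$. Each spine vertex in $E$ has a spine neighbour in $Y$, so $e\le2y$. The $4y$ leaves attached to spine vertices in $Y$ lie in $X\cup E$. Thus the copy has weight at least
$$(g-y-e)+e/2+2y\ge g.$$
The total weight is less than $gn$, so there is no red $nF$.

Hence $r(nF)\ge s(F)n+\lfloor g/2\rfloor-1$. Apply Lemma 11 with $u$ an end of the spine. The resulting tree has $5g+2$ vertices and maximum degree at most 6. ∎
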